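\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{trm}{Theorem}[section]
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lm}[trm]{Lemma}
\def\OO{\mathcal O}\def\cR{\mathcal R}\def\cA{\mathcal A}\def\cE{\mathcal E}
\def\cC{\mathcal C}\def\cS{\mathcal S}\def\cF{\mathcal F}\def\cJ{\mathcal J}
\def\rr{\overline{\mathcal R}}\def\mm{\overline{\mathcal M}}
\def\PP{\mathbb P}\def\CC{\mathbb C}\def\fD{\mathfrak D}
\def\Sym{\operatorname{Sym}}\def\Pic{\operatorname{Pic}}
\def\Ext{\operatorname{Ext}}

\begin{document}
\title{The birational geometry of $\cR_{g,2}$: genus nine\\ and the range of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cR_{g,2}$ be the moduli space of double covers of genus $g$ curves with two branch points. We construct a rational curve through the general point of $\cR_{9,2}$, and we show that $\cR_{g,2}$ is of general type for $g\geq 11$. This bound is therefore within one of being optimal. We also prove that $\cR_{7,2}$ is uniruled.
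\end{abstract}

\section{Introduction}

The Prym variety of a double cover is principally polarized when the cover is \'etale or has two branch points. \'Etale covers are parametrized by $\cR_g$. This space is of general type for $g\ge13$ (see \cite{FL,FJP,F} and the references there), and Farkas and Verra proved that $\cR_9$ is uniruled \cite{FV2}. Covers with two branch points are parametrized by
\[
\cR_{g,2}=\{[C,x+y,\eta]\mid [C]\in\mathcal M_g,\ x\neq y,\ \eta^{\otimes2}\cong\OO_C(-x-y)\}.
\]
Bud \cite{B1} showed that $\cR_{g,2}$ is of general type for $g\geq16$, has non-negative Kodaira dimension for $g=13$, and is uniruled for $3\le g\le6$. General type was later established for $g=13$ in \cite{FJP} and for $g=14$ in \cite{B2}, and unirationality for $3\le g\le5$ in \cite{KLV}. Our main result determines, up to one, the genus from which on $\cR_{g,2}$ is of general type.

\begin{trm}\label{main}
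\textup{(i)} The moduli space $\cR_{9,2}$ is uniruled.

\textup{(ii)} The moduli space $\cR_{g,2}$ is of general type for $g\geq11$.
\end{trm}

For (i), we encode a general double cover of a genus $9$ curve $C$ as a nilpotent Higgs field $q$ on a rank two bundle with six sections. Using the geometry of $LG(3,6)$ developed by Mukai \cite{M2,M3} and Iliev--Ranestad \cite{IR}, we extend $q$ to a threefold having $C$ as a linear section. The curve then moves in a pencil on the surface $\det q=0$, together with its double cover. The link between symmetric determinants and double covers of surfaces is classical, see \cite{Ca}.

For (ii), the main step is to compute the class of a divisor on the universal Picard variety of genus $11$. Twisting rank two Brill--Noether bundles by $\eta$ is an idea from \cite{FJP}, and the hexagonal K3 surfaces that we use as a test family come from \cite{M1}.

A short argument with Nikulin surfaces gives one further case.

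\begin{trm}\label{seven}
The moduli space $\cR_{7,2}$ is uniruled.
\end{trm}

We have not been able to decide whether $\cR_{10,2}$ is of general type, and we do not treat $g=8$. We work over $\CC$, with rational Picard groups, and often write line bundles additively.

\section{Rational curves in $\cR_{9,2}$}

Let $SU_C(2,\omega,k)$ be the locus of semistable rank two bundles on $C$ with determinant $\omega_C$ and $h^0\ge k$. The Lagrangian Grassmannian $\Sigma=LG(3,6)\subset\PP^{13}$ is arithmetically Cohen--Macaulay, and $\omega_\Sigma=\OO(-4)$. We use the following results of \cite{M2,M3} and \cite[\S3]{IR}.

\begin{trm}\label{IR}
\textup{(a)} A general section $C=\Sigma\cap\PP^8$ is a general canonical curve of genus $9$.

\textup{(b)} Let $Y\subset\Sigma$ be the hyperplane section given by a smooth point of the dual variety. Its only singularity is an ordinary double point $o$. Projection from $o$ maps the blow-up $\widetilde Y$ birationally onto a five-dimensional linear section $\overline Y$ of $G(2,6)$, and maps the exceptional quadric $Q$ isomorphically onto a $G(2,4)$.

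\textup{(c)} Let $\cE$ be the pullback to $\widetilde Y$ of the dual tautological bundle. For general $C$, the bundles $\cE|_C$ with $Y\supset C$ are the stable points of a component of $SU_C(2,\omega,6)$.
\end{trm}

\begin{lm}\label{irr}
For a general curve $C$ of genus $9$, every stable bundle in $SU_C(2,\omega,6)$ is of the form $\cE|_C$.
\end{lm}
\begin{proof}
By Teixidor's Petri theorem \cite{T}, the stable locus is smooth of pure dimension $3$, and $h^0=6$ on it. It suffices to show that it is connected.

As $W^2_8(C)$ is finite, there are finitely many strictly semistable points. Each component thus contains a complete curve of stable bundles. On this curve $\det H^0(E)^\vee$ has positive degree, its square being the theta bundle. The map $\bigwedge^2H^0(E)\to H^0(\omega_C)$ gives nine linear forms on the eightfold $G(2,H^0(E))$. Their resultant is a section of a positive power of $\det H^0(E)^\vee$, so it vanishes at some $E$. This $E$ has a line subbundle $M$ with $h^0(M)\ge2$.

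Since $h^0(M)+h^0(\omega_C-M)\ge6$, the Brill--Noether theorem gives $M\in W^1_6(C)$. Moreover, the extension class annihilates the image of
\[\Sym^2H^0(\omega_C-M)\to H^0(2\omega_C-2M).\]
These spaces have dimensions $10$ and $12$. So for each $M$ such classes form a projective space of positive dimension. The corresponding extension is stable unless its class lies on the line spanned by a degree two divisor $Z$ with $M+Z\in W^2_8(C)$. As $\omega_C-M$ is base point free, this excludes only finitely many classes. The curve $W^1_6(C)$ is irreducible, so the stable extensions form a connected set, and this set meets every component.
\end{proof}

\begin{prop}\label{exist}
Let $[C,x+y,\eta]\in\cR_{9,2}$ be general and let $L=\eta^{-1}$. There is a stable $E\in SU_C(2,\omega,6)$ with a line subbundle $L+Z$, where $Z$ is effective of degree at most $1$.
\end{prop}
\begin{proof}
The double cover $f\colon\widetilde C\to C$ has genus $18$. It specializes to a rational tree with elliptic tails \cite[proof of Theorem 4.1]{B1}, so it satisfies the Brill--Noether theorem \cite{EH}. In particular it has no $g^1_8$, $g^2_{12}$ or $g^3_{16}$. For effective $Z'$ we have $h^0(f^*(L+Z'))\ge h^0(L+Z')+1$. Hence
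\begin{equation}\label{bn}
h^0(L+Z')<r\quad\text{if }\deg Z'\le2r+1,\qquad r=1,2,3.
\end{equation}
Thus $A=\omega_C-L$ embeds $C$ in $\PP^6$ with degree $15$. An extension
\[0\to L+Z\to E\to A-Z\to0\]
is a functional $e$ on $H^0(2A-2Z)$, and its coboundary is the quadratic form that $e$ induces on $H^0(A-Z)$. We look for $e\ne0$ with $h^0(E)\geq6$.

If $\Sym^2H^0(A)\to H^0(2A)$ is not onto, take $Z=0$ and let $e$ annihilate the image. Otherwise $C$ lies on exactly $28-22=6$ independent quadrics. They do not cut out $C$ as a scheme, for the excess intersection formula would give
\[64=6\cdot30-\deg N_{C/\PP^6}=180-121.\]
If they have a common point $P\notin C$, take $Z=0$ and let $e$ be evaluation at $P$, a form of rank one. If not, their differentials fail to span the conormal space at some $p\in C$. Then a pencil of them is singular at $p$. So the map $\Sym^2H^0(A-p)\to H^0(2A-2p)$, between spaces of dimensions $21$ and $20$, is not onto. Take $Z=p$ and let $e$ annihilate its image.

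It remains to check stability. A line subbundle of degree at least $8$ has the form $A-Z'$ with $Z'>Z$ and $\deg Z'\le7$. By Riemann--Roch, $h^0(E)\geq6$ gives $2h^0(L+Z')\ge\deg Z'-1$. By \eqref{bn}, $Z'$ is a point. Then $Z=0$ and $e$ is evaluation at a point of $C$, contrary to our choice.
\end{proof}

Let $\cA$ be the bundle of traceless endomorphisms of $\cE$. The key fact is that every Higgs field on $C$ extends to a threefold.

\begin{prop}\label{ext}
Let $C=\Sigma\cap\PP^8$ be a transversal section contained in $Y$, and let $q\in H^0(C,\cA\otimes\omega_C)$. There is a linear section $V=Y\cap\PP^{10}$ containing $C$ such that $q$ extends to a section of $\cA\otimes\OO_V(1)$ on $V\setminus\{o\}$.
\end{prop}
\begin{proof}
On $\widetilde Y$, let $H$ be the hyperplane class of $Y$ and let $h=H-Q$ be the Pl\"ucker class. We have $K_{\widetilde Y}=-3h$, which is the pullback of $\omega_{\overline Y}$. So $\overline Y$ has rational singularities.

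Bott's theorem gives the following.
\begin{itemize}
\item On $G(2,6)$, the bundle $\cA(-j)$ is acyclic for $0\le j\le6$, and $\cA(1)$ has only $H^0=\Sym^2\CC^6$.
\item On $G(2,4)$, the bundle $\cA(-j)$ is acyclic for $j=0,1,3$, and $\cA(-2)$ has only $H^2=\CC$.
\end{itemize}
By the Koszul complex of $\overline Y$, the bundle $\cA(-jh)$ is acyclic on $\widetilde Y$ for $0\le j\le3$, and $\cA(h)$ has only $H^0=\Sym^2\CC^6$. Now use
\[0\to\cA((1-j)h)\to\cA(H-jh)\to\cA|_Q(-j)\to0.\]
The total cohomology of $\cA(H-jh)$ is $H^0=\Sym^2\CC^6$ for $j=0$, is $H^2=\CC$ for $j=2$, and is zero for $j=1,3$.

By transversality $o\notin C$. Hence $C\subset\widetilde Y$ is cut out by one section of $H$ and a three-dimensional space $W\subset H^0(h)$. For $W'\subseteq W$, let $K(W')$ be the Koszul complex of $W'$ tensored with $\cA(H)$. We obtain an exact sequence, functorial in $W'$,
\[0\to\Sym^2\CC^6\to\mathbb H^0(K(W'))\to\textstyle\bigwedge^2W'\to0.\]
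The terms of $K(W)\otimes\OO(-H)$ are acyclic, so $\mathbb H^0(K(W))=H^0(C,\cA\otimes\omega_C)$.

As $\dim W=3$, the image of $q$ in $\bigwedge^2W$ lies in $\bigwedge^2W'$ for some plane $W'$. Thus $q$ lifts to $\mathbb H^0(K(W'))$, and so to a section on the zero scheme of $W'$. Take for $V$ the section of $Y$ defined by $W'$.
\end{proof}

The next lemma ensures that our pencils vary in moduli.

\begin{lm}\label{KS}
Let $\Lambda\in G(9,14)$ be general. A tangent vector in $\operatorname{Hom}(\Lambda,\CC^{14}/\Lambda)$ of rank $1$ or $2$ induces a non-trivial first order deformation of the curve $\Sigma\cap\PP(\Lambda)$.
\end{lm}
\begin{proof}
By Theorem \ref{IR}(a), the trivial deformations form a space of dimension $45-24=21$. It contains the image of $\mathfrak{sp}_6$, an algebra of dimension $21$. It therefore suffices to show that every non-zero $a\in\mathfrak{sp}_6$ induces a map of rank at least $3$. The representation $\CC^{14}=\bigwedge^3\CC^6/\CC^6$ is self-dual. Passing to $U=\Lambda^\perp$, we must show that the pairs $([a],U)$ with $\dim U=5$ and $\dim(U+aU)\le7$ depend on fewer than $45$ parameters.

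Fix $a$, and let $I_j$ be the dimension of the variety of $a$-invariant subspaces of dimension $j$. Let $U_0$ be the largest invariant subspace of $U$, and $j=\dim U_0$. If $j\ge3$, then $U$ depends on at most $I_3+18$ parameters.

Suppose $j\le2$. By Kronecker's normal form, $U/U_0$ has a basis consisting of at most two chains
\[v,av,\dots,a^{r-1}v,\qquad v',av',\dots,a^{s-1}v'\qquad(r\ge s).\]
With two chains, the pair $(v,v')$ has at least four redundant parameters. These are $GL_2$ if $r=s$, and otherwise the two scalings and the addition of $v$ and $av$ to $v'$. So $U/U_0$ depends on at most $2(14-j)-4$ parameters, and this also holds with one chain. For $[a]$ moving in a family of dimension $d$, it is thus enough to have
\begin{equation}\label{count}
d+I_j\le20+2j\qquad(0\le j\le3).
\end{equation}

The conjugates of multiples of $a$ specialize to a nilpotent $a_0$ whose orbit has the same dimension \cite{BK}, and $I_j(a)\le I_j(a_0)$. If $a_0$ has type $(6)$, $(4,2)$ or $(4,1^2)$, its Jordan type on $\CC^{14}$ is $(10,4)$, $(6,4^2)$ or $(5^2,4)$. There are at most three blocks, so $I_j\le2j$ and \eqref{count} holds.

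In the other cases the centralizer of $a$ has dimension at least $7$. Levi subalgebras whose centre has dimension at least $2$ have dimension at most $5$. So these $a$ form finitely many orbits up to scaling, and $d$ is at most the orbit dimension. If $\nu$ is the transpose of the Jordan type on $\CC^{14}$, then $I_j(a_0)$ is the maximum of $\sum\mu_i(\nu_i-\mu_i)$ over partitions $\mu\subseteq\nu$ of $j$. We find
\[
\begin{array}{c|c|c|c}
a_0&\text{type on }\CC^{14}&\text{orbit dimension}&I_1,I_2,I_3\\\hline
(3^2)&(5^2,1^4)&14&5,8,9\\
(2^3)&(4,2^5)&12&5,10,13\\
(2^2,1^2)&(3^2,2^2,1^4)&10&7,12,15\\
(2,1^4)&(2^5,1^4)&6&8,14,18
\end{array}
\]
and \eqref{count} holds in each row.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}(i):}
Take a general $[C,x+y,\eta]$, and let $E$ and $Z$ be as in Proposition \ref{exist}. Put $B=x+y+2Z$, so that $2(L+Z)\sim B$. The composition
\[q\colon E\to\omega_C-L-Z\xrightarrow{\ B\ }\omega_C+L+Z\to E\otimes\omega_C\]
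is nilpotent and has zero scheme $B$. By Lemma \ref{irr} and Proposition \ref{ext}, $E$ and $q$ extend to $V\setminus\{o\}$ for a threefold linear section $V$. On it $C=\{l_1=l_2=0\}$ for two linear forms $l_1,l_2$.

As $V$ is arithmetically Cohen--Macaulay, $\det q$ is the restriction of a quadric. It vanishes on $C$, hence
\[\det q=l_1m_1+l_2m_2\]
for linear forms $m_1,m_2$. Locally $\det q$ is quadratic in the entries of $q$, so its derivatives lie in the ideal generated by these entries. Its normal derivatives along $C$ are $m_1|_C$ and $m_2|_C$. Therefore $m_1$ and $m_2$ vanish on $B$.

If $m_1,m_2$ do not both vanish on $C$, set
\[C_t=V\cap\{l_1=tm_2,\ l_2=-tm_1\}.\]
Otherwise $\det q$ is a binary form in $l_1,l_2$, and we may assume that $l_1$ divides it. In that case choose a linear form $m$ vanishing on $B$ but not on $C$, and set $C_t=V\cap\{l_1=0,\ l_2=tm\}$.

In both cases $C_0=C$, every $C_t$ contains $B$, and $\det q$ vanishes on $C_t$. For $t$ in a Zariski neighbourhood of $0$, the curve $C_t$ is smooth and avoids $o$. By semicontinuity, the zero scheme of $q|_{C_t}$ is then exactly $B$. Its kernel is a line bundle $M_t$, and $q$ induces an isomorphism $E/M_t\cong M_t\otimes\omega_{C_t}(-B)$. Hence $2M_t\sim B$, and
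\[t\longmapsto[C_t,\ x+y,\ M_t^{-1}(Z)]\]
is a rational curve in $\cR_{9,2}$ through the given point. It is non-constant by Lemma \ref{KS}.\hfill$\square$

\section{Maps between moduli spaces}

We use the compactification $\rr_{g,2}$ and the boundary notation of \cite{B1}. Let $\widetilde{\mathcal M}_g$ parametrize irreducible stable curves with at most one node. Let $\widetilde\cR_{g,2}\subset\rr_{g,2}$ be the open set over $\widetilde{\mathcal M}_g$ where $x,y$ map to smooth points. Put
\[\rho=\delta_0^{\rm ram},\qquad\delta_0=\delta_0'+2\rho,\qquad\Delta=\delta_{0:g,\{\OO\}}+\delta_{0:g,\{\eta\}}.\]
Let $k$ be the sum of the two pullbacks of $\psi$ from $\mm_{g,1}$. It is nef and big, and $\psi=k+2\Delta$ on $\widetilde\cR_{g,2}$. By \cite[\S3]{B1}, the canonical class restricts to
\begin{equation}\label{K}
K=13\lambda-2\delta_0+\rho+k-\Delta.
\end{equation}
For $g\ge4$, pluricanonical forms on the smooth locus of $\rr_{g,2}$ extend to any resolution \cite[Theorem 5.1]{B1}. So $\cR_{g,2}$ is of general type when $K_{\rr_{g,2}}$ is big.

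Let $\cJ^d_g$ be the smooth stack of rank one torsion-free sheaves $N$ of degree $d$ on curves in $\widetilde{\mathcal M}_g$. Its Picard group is generated by $\lambda$, $\delta_0$ and the Deligne pairings $\langle N,N\rangle$ and $\langle N,\omega\rangle$, see \cite{MV}. After ordering $x$ and $y$, the sheaves $\eta$ and $\xi=\eta(x)$ define maps from $\widetilde\cR_{g,2}$ to $\cJ_g^{-1}$ and $\cJ_g^0$. On the universal quasistable curve, $-2\eta$ is $x+y$ plus the exceptional divisor, whose square pushes forward to $-2\rho$. Therefore
\begin{equation}\label{pull}
-2\langle\eta,\eta\rangle=\rho+\tfrac12k-\Delta,\quad
\langle\eta,\omega\rangle=-\tfrac12k,\quad
\tau:=-2\langle\xi,\xi\rangle=\rho+\tfrac12k+\Delta.
\end{equation}

\begin{prop}\label{known}
The following classes are effective on $\widetilde\cR_{g,2}$:

\textup{(a)} $(6g-2)\lambda-(g-1)\delta_0+(g-2)\tau$, for odd $g\geq5$;

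\textup{(b)} $13\lambda-2\delta_0+\tau$, for $g=12$;

\textup{(c)} $wK+k-6\Delta$ for some $0<w\le2$, for $g=11,12,15$.
\end{prop}
\begin{proof}
On $\cJ^0_g$ consider the determinantal loci $K_{(g-1)/2,1}(C;N,\omega_C)\ne0$ for odd $g$, and $K_{4,1}(C,\omega_C\otimes N)\ne0$ for $g=12$. By \cite{CEFS}, neither contains a general point of order two. For the second locus this is the Prym--Green conjecture in genus $12$, verified there by computer. Hence neither locus contains the image of $\Delta_{0:g,\{\eta\}}$ under $\xi$.

The Grothendieck--Riemann--Roch computations of their classes in \cite{FL,CEFS} involve $N$ only through $-2\langle N,N\rangle$, which equals $\delta_0^{\rm ram}$ on $\rr_g$. Substituting $\tau$ for it gives positive multiples of (a) and (b).

For (c), the class $13\lambda-2(\delta_0'+\delta_0'')-3\delta_0^{\rm ram}$ is effective on the locus of irreducible curves in $\rr_{g+1}$, by \cite{CEFS}, \cite{FJP} and \cite[Theorem 6]{F} respectively. Remove its boundary components and take the closure. The coefficient of $-\delta_0^{\rm ram}$ becomes $3+m$ with $m\ge0$. Pencils of elliptic tails sweep out $\Delta_1$ and $\Delta_{1:g}$. They have degrees $3,12,12$ on $\lambda$, $\delta_0'+\delta_0''$, $\delta_0^{\rm ram}$, and degree $-3$ on the divisor they sweep. So the coefficients of $-\delta_1$ and $-\delta_{1:g}$ are at least $7+4m$.

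Pull back by the glueing map $i\colon\widetilde\cR_{g,2}\to\rr_{g+1}$. It satisfies $i^*\delta_0^{\rm ram}=\rho-\psi/2$ and $i^*(\delta_1+\delta_{1:g})=\Delta$, see \cite[\S3]{B1}. After adding boundary classes, we find that $K+\frac{1+m}2(k-6\Delta)$ is effective.
\end{proof}

\section{A rank two Brill--Noether divisor in genus $11$}

A \emph{Mukai bundle} on a curve of genus $11$ is a semistable rank two vector bundle with determinant $\omega_C$ and $h^0\ge7$. We use the following results of \cite{M1,Fe}. Let $S$ be a K3 surface with $\Pic S=\mathbb ZH$ and $H^2=20$. Then $S'=M_S(2,H,5)$ is a K3 surface, and a fine moduli space of slope stable bundles with $c_2=7$. For every $C\in|H|$, restriction identifies $S'$ with the set of Mukai bundles on $C$, and $C$ determines the pair $(S,C)$. A general curve of genus $11$ arises in this way.

Call a set of bundles on $C$ \emph{negligible} if a general $L\in\Pic^1(C)$ has no non-zero map to any of them.

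\begin{lm}\label{negl}
Let $C$ be smooth without a $g^1_4$, or irreducible with one node and general normalization. Any family of Mukai bundles on $C$ of dimension at most $2$ is negligible.
\end{lm}
\begin{proof}
Suppose not. By generic smoothness there is a map $s\colon L\to E$, with $L$ general, that deforms within the family along every first order deformation of $L$. Then $H^1(\OO_C)\to H^1(E\otimes L^{-1})$ has rank at most $2$, while its target has dimension at least $3$. Dually, $s\wedge\colon H^0(E\otimes L)\to H^0(\omega_C)$ has a kernel. So the saturation $L'$ of $L$ receives non-zero maps from both $L$ and $L^{-1}$.

Let $d=\deg L'\le10$, and suppose first that $L'$ is invertible. Then $2L\in W_{d+1}-W_{d-1}$, so $d\ge6$. Also $L'\in W^r_d$ with $r=\lceil(d-5)/2\rceil$. As $L\in W^r_d-W_{d-1}$ is general, $\dim W^r_d\ge12-d$.

For smooth $C$, Keem's theorem \cite{Ke} states that a curve of genus $g\geq11$ without a $g^1_4$ has $\dim W^r_d\le d-2r-3$ for $r\geq1$ and $d\le g+r-4$. For nodal $C$ we have $\dim W^r_d\le\rho(10,r,d)+1$. Both bounds are smaller than $12-d$. If $L'$ is not invertible, the same argument applies on the normalization.
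\end{proof}

Consider rank two bundles $\cE$ with canonical determinant, parametrized by a proper flat family of surfaces. Let $p$ be the projection along the curve. The localized Porteous class $c_3(-Rp_*(\cE\otimes N))$ pushes forward to a divisor on the relative $\Pic^{-1}$, the \emph{Porteous divisor}. It is supported on those $N$ with $H^0(E\otimes N)\ne0$ for some member $E$.

For the family $S'$ on a general curve this divisor is effective, because the degeneracy locus has the expected dimension $10$. Indeed, fix $E$. A subbundle $L'$ has degree $d\le7$, and the $L\in\Pic^1(C)$ whose saturation has degree $d$ depend on at most $9-d+h^0(2L')$ parameters. By the Brill--Noether theorem this is at most $8$, except on the surface where $2L$ is effective.

Let $\fD\subset\cJ^{-1}_{11}$ be the closure of this divisor over the generic curve. It contains whole fibres only over a set of codimension at least $2$. By properness of the relative moduli space of bundles, it does not contain the fibre over a smooth curve whose Mukai bundles are negligible.

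\begin{prop}\label{class}
For some $c\ge0$,
\[[\fD]+c(7\lambda-\delta_0)=85\lambda-13\delta_0-10\langle N,N\rangle-\langle N,\omega\rangle.\]
\end{prop}
\begin{proof}
\emph{Step 1: a pencil of K3 surfaces.} Let $F\subset\PP^6$ be a sextic del Pezzo surface and $X$ the intersection of three general quadrics containing it. Then $X$ has $c_2(N_F^\vee(2))=12$ nodes, all on $F$. Let $X^+$ be the blow-up of $X$ along $F$, and $X^-$ the opposite small resolution. On both, let $B=-K$ be the hyperplane class and $A$ the strict transform of $F$. Then
\[B^3=8,\quad B^2A=6,\quad BA^2=0,\quad A^3=0\text{ on }X^-,\quad A^3=-12\text{ on }X^+.\]
On $X^-$ the surface $A$ has trivial normal bundle and degree one on the exceptional curves. So $|A|$ is a free pencil and $H=A+B$ is very ample.

Let $S_t$ be a general pencil of hyperplane sections of $X$. Each is a K3 surface with at most one node. On its preimage in $X^\pm$, the line bundle $D=B-A$ is acyclic. Indeed $h^0(D)=0$, because $F$ spans $\PP^6$ and $H^1(X^\pm,-A)=0$. Moreover $D\cdot B=2$ and $D^2=-4$.

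\emph{Step 2: the curves.} Let $C\in|H|$ be a smooth curve on the resolution of any $S_t$. Then $B$ embeds $C$ in $\PP^5$. As $h^0(D)=0$, the quadrics containing $C$ are those containing $S_t$. So $C$ is quadratically normal and has finitely many trisecant lines. It has no $g^1_4$, since by the base point free pencil trick for $A$ the divisors of such a pencil would be collinear. For effective $Z$ with $2\le\deg Z\le4$, Riemann--Roch gives
\begin{equation}\label{tri}
h^0(A+Z)+h^0(B-Z)\ge7\ \Longrightarrow\ \deg Z\ge3\text{ and $Z$ is collinear}.
\end{equation}
There are finitely many such $Z$. Extensions of the corresponding $A+Z$ and $B-Z$, in either order, are negligible, as both have degree at most $11$.

For a Mukai bundle $E$, the pencil trick gives $h^0(E(-A))\ge14-h^0(E(A))=2-h^0(E(-A))$. So $E$ is an extension of $B-Z$ by $A+Z$ with $\deg Z\le4$. If $Z=0$, its class is a form of rank one, that is, a point of $S_t$. If $Z$ is a point, its class annihilates $\Sym^2H^0(B-Z)$. Such a class is unique up to scale, or moves in a pencil if $Z$ is the node of $S_t$. By \eqref{tri} and Lemma \ref{negl}, the Mukai bundles on $C$ are negligible.

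\emph{Step 3: the bundles.} Let $\cS\to\PP^1$ be the total space of the pencil on $X^+$, with fibre class $f$, and let $\cS^\circ$ be the smooth locus of this map. Then $\omega_{\cS/\PP^1}=f$. Since $D$ is acyclic on the fibres, Serre's construction gives a vector bundle on $\cS^\circ\times_{\PP^1}\cS$,
\begin{equation}\label{serre}
0\to A\boxtimes(D+\omega_{\cS/\PP^1})\to\cE\to B\otimes I_{\rm diag}\to0,
\end{equation}
where $B$ comes from the first factor. Let $E_z$ be its member at a point $z\in\cS^\circ$ of the second factor.

If $S_t$ contains a node of $X$, with exceptional curve $R$, then the class $A$ of $X^+$ is $A+R$ in the notation of Step 2. The curve on $X^+$ corresponding to $C$ is $C\cup R$, and $E_z|_R=\OO\oplus\OO(-1)$. Replace $E_z$ by the kernel of $E_z\to\OO_R(-1)$, and $C\cup R$ by $C$. This does not change the cohomology of $E_z\otimes N$. In all cases we now have
\[0\to A\to E_z\to B\otimes I_z\to0\ \ (z\notin R),\qquad 0\to A+R\to E_z\to B-R\to0\ \ (z\in R).\]
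In particular $h^0(E_z|_C)\geq7$.

No $B-Z$ with $\deg Z\le1$ maps non-trivially to $E_z|_C$. In the first case, $E_z(B)$ is globally generated along $C$ and $H^1(C,E_z(B))=0$, so this follows from Serre duality. In the second case the sequence does not split. Indeed, before the modification $E_z(-B)$ has no sections and $E_z(R-B)|_R$ is negative. It stays non-split on $C$, because $H^1(2R-2B)=0$.

Thus $E_z|_C$ is stable or is one of the extensions allowed by \eqref{tri}. These bundles are therefore negligible.

\emph{Step 4: comparison with $\fD$.} A trisecant line of $C$ is a secant line of $F$ contained in $X$. The secants of $F$ form a fourfold, and those not in $F$ impose three conditions on $X$. So for general $t$ there is no trisecant. Then all $E_z$ are stable and $M_{S_t}(2,H,5)\cong S_t$.

On the space of pairs $(S,C)$ with $S$ near such an $S_t$ and $C\in\widetilde{\mathcal M}_{11}$, the Porteous divisor of $M_S(2,H,5)$ and the pullback of $\fD$ differ by a divisor from the base. No divisor dominating the moduli of K3 surfaces is contracted in $\mm_{11}$, as $C$ determines $(S,C)$ in Picard rank one. So by Lemma \ref{negl} no such divisor occurs in the difference. By Step 2, no other component contains $|\OO_{S_t}(H)|$. Hence the two divisors agree over $S_t$ for general $t$.

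Now compare them over $\PP^1\times|\OO_{X^-}(H)|$. Along the remaining values of $t$, the divisor $\fD$ has multiplicity zero by Step 2. The Porteous divisor of \eqref{serre} has non-negative multiplicity there. Indeed, by Step 3, over a general $(C,N)$ its degeneracy locus contains at most the singular point of the fibre.

Take two test families $\cC\subset\cS$ of curves, indexed by $\epsilon$.
\begin{itemize}
\item For $\epsilon=0$, take a Lefschetz pencil on a general $S_t$, with $\cS=S_t\times\PP^1$.
\item For $\epsilon=1$, take the curves cut by the $S_t$ on the strict transform of a general surface in $|\OO_{X^-}(H)|$. That surface has $K^2=0$ and $\chi(\OO)=3$.
\end{itemize}
Both map to $\widetilde{\mathcal M}_{11}$, with $\lambda=12+\epsilon$ and $\delta_0=84+6\epsilon$. For any line bundle $N$ of relative degree $-1$ on the stable model, $\deg\fD\le c_3(-Rp_*(\cE\otimes N))$, with equality if $\epsilon=0$.

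\emph{Step 5: the computation.} We have $\omega_{\cS/\PP^1}=\epsilon f$, $[\cC]=A+B+(1-\epsilon)f$ and $\omega_{\cC/\PP^1}=A+B+f$. On $\cS$ we have $D^3=2\epsilon$ and $D^2f=-4$. On $\cC$,
\[A^2=-12\epsilon,\quad AB=6,\quad B^2=8+6\epsilon,\quad Af=6,\quad Bf=14.\]
The complexes $Rp_*(A+N)$ and $Rp_*(B+N)$ have ranks $-5$ and $3$, and degrees
\[a=\lambda+\tfrac12(N^2-ND-11),\qquad b=\lambda+\tfrac12(N^2+ND-19).\]
Put $m=a+b-5\epsilon$ and $u=A-N+(1-\epsilon)f$, and let $\iota\colon\cC\to\cS$ be the inclusion. By \eqref{serre}, the total Chern class of $-Rp_*(\cE\otimes N)$ is
\[\big[(1+D)^5-f(1+D)^4(m+bD)\big]\cdot\big[1+\iota_*(1+u+u^2)\big].\]
Hence
\[c_3=10D^3+(10D^2+5Du+u^2)_\cC-15m+8b=-10N^2-N\omega-72+7\epsilon.\]
Note that $85\lambda-13\delta_0=-72+7\epsilon$ and $7\lambda-\delta_0=\epsilon$. Varying $N$ for $\epsilon=0$ gives the formula for some $c$, and $\epsilon=1$ gives $c\ge0$.
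\end{proof}

\begin{prop}\label{trans}
The image of $\widetilde\cR_{11,2}$ under $\eta$ is not contained in $\fD$.
\end{prop}
\begin{proof}
Let $(S,C)$ be very general and fix $E_0\in S'$. By \cite{Ra}, $E_0|_C$ has a theta divisor in $|2\Theta|$. It cannot contain all two-torsion points, because the Heisenberg representation is irreducible. Choose $\alpha$ of order two with $H^0(E_0\otimes\alpha)=0$. Let $T\subset M=M_S(0,H,-10)$ be the component through $\alpha$ of the closure of the two-torsion locus.

\emph{The variety $T$ is not uniruled.} Otherwise, take a free rational curve through a general point of a resolution of $T$. It gives a sheaf $\cF$ on $S\times\PP^1$, supported on a divisor $\cC$ of class $H+hf$ with $h\ge0$. After a double base change and a twist, $\cF\cong R\mathcal Hom(\cF,\OO(-\cC))[1]$. This forces $\mathrm{ch}\,\cF=\mathrm{ch}\,\OO_\cC-n[\mathrm{pt}]$ for some $n$, and gives
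\[R\mathcal Hom(\cF,\cF)[1]=\big(\Sym^2\cF\oplus\textstyle\bigwedge^2\cF\big)(\cC),\]
with derived powers. The pullback of the tangent bundle of $M$ splits accordingly as $T^+\oplus T^-$. At a smooth curve, $T^-$ is the tangent space to the Jacobian. So the tangent bundle of the resolution maps generically isomorphically to $T^+$, and $\deg T^+>0$.

On the other hand $\mathrm{ch}\Sym^2\cF=\mathrm{ch}\,\OO_\cC-4n[\mathrm{pt}]$, whence $\deg T^+=12h-4n$. Since $\cF\otimes E_0$ is acyclic on the general fibre, $7h-2n=\deg Rp_*(\cF\otimes E_0)\le0$. Thus $\deg T^+\le-2h$, a contradiction.

\emph{If the proposition fails, then $T$ is uniruled.} Specialize to $\Delta_{0:11,\{\eta\}}$. Each $N=\alpha(-x)$, with $x\in C$, then receives a non-zero map $s\colon E^\vee\to N$ with $E\in S'$. Complete it to a triangle $G\xrightarrow{\phi_0}E^\vee\to N$. We have $\dim\Ext^1(N,E^\vee)\ge3$ and $\dim\Ext^1(E,E)=2$. So there is a map $\phi_1\colon G\to E^\vee$ independent of $\phi_0$. The cones of $\phi_0+t\phi_1$ define a rational curve through $N$ in $M_S(0,H,-11)$.

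We claim that their supports vary. If not, a non-zero combination of $\phi_0,\phi_1$ has rank one on $G_0=\ker s$. Since $E^\vee(-H)\subset G_0$ and $E$ is stable, its image has $c_1=-H$. This gives a section of $G_0^\vee(-H)=G_0(H)\subset E$. On $C$ it lies in the saturation $L'$ of $\alpha(x)$. Its zeros on $S$ are isolated, so $d=\deg L'\le c_2(E)=7$. Now
\[h^0(L'\otimes\alpha)\ge1,\qquad h^0(L')\ge\max(1,(d-3)/2).\]
So the \'etale double cover, of genus $21$, has a $g^1_{10}$ or a $g^2_{14}$. This contradicts Schwarz's theorem \cite{Sc} that a general \'etale double cover has no $g^r_d$ with Brill--Noether number less than $-r$.

Finally, fix a curve in $S$ and let $x$ vary on it. The sheaves $\alpha(-x)$ form an $11$-dimensional variety $\Lambda$, generically finite over $T$. The pullback of the symplectic form along a family of sheaves is induced by its second Chern character. By Mumford's theorem on zero-cycles it vanishes on $\Lambda$, since $2c_2(N)-2[x]$ is constant in $CH_0(S)$. It also vanishes on the family of cones, whose class in $K$-theory does not depend on $t$. An isotropic subvariety has dimension at most $11$, so our rational curves lie in $\overline\Lambda$. Thus $T$ is uniruled.
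\end{proof}

\section{The geometry of $\rr_{g,2}$}

\noindent\textbf{Proof of Theorem \ref{main}(ii):}
By the results recalled in the introduction, we may assume $g\in\{11,12,15\}$. The class $7\lambda-\delta_0$ is a multiple of a Brill--Noether class in genus $11$. So Propositions \ref{class} and \ref{trans}, together with \eqref{pull}, show that
\[85\lambda-13\delta_0+5\rho+3k-5\Delta\]
is effective on $\widetilde\cR_{11,2}$. Let $D_1$ be twice this class. The table lists effective classes on $\widetilde\cR_{g,2}$ as combinations of $K,\lambda,\rho,k,\Delta$, using \eqref{K}.
\[
\begin{array}{c|c|rrrrr|l}
&g&K&\lambda&\rho&k&\Delta&\text{source}\\\hline
D_1&11&13&1&-3&-7&3&\text{above}\\
D_2&11&10&-2&8&-1&28&\text{Proposition \ref{known}(a)}\\
D_3&11&0&-1&0&18&-30&h^0(5x+6y)\ge2\\
D_4&12&2&0&0&-1&4&\text{Proposition \ref{known}(b)}\\
D_5&15&14&-6&12&-1&40&\text{Proposition \ref{known}(a)}\\
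D_6&15&2&1&-2&-2&2&\text{Brill--Noether}\\
D_7&11,12,15&w&0&0&1&-6&\text{Proposition \ref{known}(c)}
\end{array}
\]
Here $D_3$ is the symmetrization of Logan's class $-\lambda+15\psi_1+21\psi_2-66\Delta$, see \cite{Lo}. The class $D_6$ comes from $27\lambda-4\delta_0-\frac32\sum j(15-j)\delta_j$ on $\mm_{15}$, see \cite{EH}. The sums
\[8D_1+3D_2+2D_3+8D_7,\qquad3D_4+2D_7,\qquad3D_5+18D_6+26D_7\]
are positive multiples of $K$ minus $15k$, $k$ and $13k$ respectively. Taking closures, we obtain
\[K_{\rr_{g,2}}=E+ck+\textstyle\sum_\Xi c_\Xi\,\Xi\]
with $E$ effective and $c>0$. Here $\Xi$ runs over the boundary divisors with a separating node whose two sides have positive genus, and $E$ contains none of them.

It remains to show $c_\Xi\ge0$. As in \cite{FP}, we sweep out $\Xi$ by pencils. Choose a side of smallest genus $j\le7$, and let $n$ be its number of branch points. If the two genera are equal, choose it with $n\le1$. Move this side in a Lefschetz pencil having the node and the $n$ points among its base points. Use plane cubics, curves of type $(2,3)$ on a quadric and plane quartics for $j=1,2,3$, and K3 sections for $j\geq4$. Then
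\[(\lambda,\delta_0)=(1,12),\quad(2,20),\quad(3,27),\quad(j+1,6j+18).\]
Let $\Gamma$ be the preimage of the pencil in $\Xi$, divided by its degree. Then $\Xi\cdot\Gamma<0$, and $\Gamma$ meets no other $\Xi$. It therefore suffices to prove $K_{\rr_{g,2}}\cdot\Gamma\le E\cdot\Gamma$.

Counting square roots gives $\rho\cdot\Gamma\le\frac{4^{j-1}}{4^j-1}\delta_0$. The canonical class formula of \cite[\S3]{B1} then yields
\[K_{\rr_{g,2}}\cdot\Gamma\le13\lambda-2\delta_0+\frac{4^{j-1}}{4^j-1}\delta_0+n+2,\]
with an extra $1$ if $(j,n)=(1,0)$. This is negative for $j\le5$, and for $j=6$ with $n\le1$, while $E\cdot\Gamma\geq0$. In the remaining cases $g=15$ and the bound is less than $4$. There $E$ contains $D_6$ with coefficient at least $18/130$, and $D_6\cdot\Gamma\ge54$. So $E\cdot\Gamma>7$. Hence $K_{\rr_{g,2}}$ is big.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{seven}:}
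A general point of $\cR_7$ moves in a pencil on a Nikulin surface, with $\lambda=8$, $\delta_0=60$ and $\rho=8$, see \cite{FV1}. Take $x=y$ to be a base point. The resulting curves sweep out $\Delta_{0:7,\{\eta\}}$, and have $k=2$ and $\Delta=-1$. By \eqref{K} they have degree $-5$ on $K$. So if $K_{\rr_{7,2}}$ is pseudoeffective, then so is $K_{\rr_{7,2}}-5\delta_{0:7,\{\eta\}}$.

After ordering $x$ and $y$, the fibre over a very general $[C]\in\mathcal M_7$ is an \'etale cover of $C\times C$ of degree $2^{14}$. A $g^1_5$ defines an irreducible correspondence $\gamma=5(F_1+F_2)-\Delta$, where the $F_i$ are the fibre classes. It has $\gamma^2=18$, so it is nef. Moreover $k\cdot\gamma=96$ and $\Delta\cdot\gamma=22$. The degree of $K_{\rr_{7,2}}-5\delta_{0:7,\{\eta\}}$ on the pullback of $\gamma$ is
\[2^{14}\cdot74-(2^{14}-1)\cdot110<0.\]
Thus $K_{\rr_{7,2}}$ is not pseudoeffective, and $\cR_{7,2}$ is uniruled by \cite{BDPP}.\hfill$\square$

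\end{document}
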